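\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\begin{frontmatter}

\title{Grid sets with few collinear points beyond convex position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many points of the grid $[n]^d$ can be chosen so that no line contains more
than $t$ of them? For $d>\binom{t+1}{2}$, the largest known examples have been
sets in convex position, whose size is at most of order $n^{d-2+2/(d+1)}$.
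We improve on this by a power of $n$ in every such dimension when $t\geq 3$, and
in dimension four when $t=2$. In particular, $[n]^4$ contains
$(1-o(1))n^{8/3}$ points with no three collinear, where the previous exponent was
$12/5$, and for every $d\geq 4$ the grid $[n]^d$ contains
$\Omega(n^{d-2+6/(d+2)})$ points with no four collinear. Our sets are level sets
of a single polynomial modulo a prime $p>n$. It combines norm forms over $\F_p$
with a positive definite quadratic form over $\Z$.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Dudeney's no-three-in-line problem asks for the largest subset of the
$n\times n$ grid without three collinear points. Its order of magnitude is $n$:
a row contains at most two of the points, and Erd\H{o}s observed that a parabola
modulo a prime gives $(1-o(1))n$ of them; see \cite{Roth1951}. In higher
dimensions even the order of magnitude is open. We refer to
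\cite[Section~10.1]{BMP2005} for the history of the problem and to
\cite{BK2003,Lefmann2008,ST2024} for its extensions.

Write $[n]=\{1,\dots,n\}$. A set $S\subseteq\Z^d$ is \emph{$t$-evasive} if every
line of $\R^d$ contains at most $t$ points of $S$. We study two quantities:
\begin{itemize}
  \item $f_t(d,n)$, the largest size of a $t$-evasive subset of $[n]^d$;
  \item $\chi_t(d,n)$, the least number of $t$-evasive sets into which $[n]^d$
  can be partitioned.
\end{itemize}
Clearly $f_t(d,n)\geq n^d/\chi_t(d,n)$. Throughout, $d\geq 2$ and $t\geq 2$ are
fixed, $n\rightarrow\infty$, implied constants may depend on $d$ and $t$, and
\[
  D=\binom{t+1}{2}=1+2+\dots+t .
\]

The lines parallel to one axis give $f_t(d,n)\leq tn^{d-1}$. In low dimensions
this is the correct order. P\'or and Wood \cite{PW2007} proved
$f_2(3,n)=\Theta(n^2)$ by means of an elliptic paraboloid modulo a prime.
More generally, F\"uhrer and Taranchuk \cite{FT2024} partitioned $\F_q^D$ into
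$q$ sets with at most $t$ points on each line, and reading their sets modulo a
prime close to $n$ gives $f_t(d,n)=\Theta(n^{d-1})$ for all $d\leq D$.
For $t\geq d+1$, Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham
\cite{GGGKKP2026} recently obtained the asymptotic formula
$f_t(d,n)=(1-o(1))tn^{d-1}$.

For $d>D$ much less is known. Products of the sets above have about
$n^{d-\lceil d/D\rceil}$ points and the deletion method gives about $n^{d-d/t}$
points, so neither exponent exceeds $d-2$. One does better with convexity, since
a set in convex position has no three collinear points. By a theorem of
B\'ar\'any and Larman \cite{BL1998}, the vertices of the convex hull of the
lattice points in a ball show that
\begin{equation}\label{eq:convex}
  f_t(d,n)\geq f_2(d,n)=\Omega\bigl(n^{d-2+2/(d+1)}\bigr).
\end{equation}
By a theorem of Andrews \cite{Andrews1963}, no set in convex position is larger;
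see the discussion by Ghosal, Goenka and Keevash \cite{GGK2025}. As far as we
know, \eqref{eq:convex} has remained the best lower bound whenever $d>D$.

We prove the following.

\begin{theorem}\label{thm:main}
Let $t\geq 2$ and $d\geq D$.
\begin{enumerate}[label=(\roman*)]
  \item We have $\chi_t(d,n)\leq(1+o(1))\,n^{d/D}$, and hence
  \[
    f_t(d,n)\geq(1-o(1))\,n^{d-d/D}.
  \]
  \item If $t\geq 3$, then $\chi_t(d,n)=O\bigl(n^{2(d-1)/(d+D-4)}\bigr)$, and
  hence
  \[
    f_t(d,n)=\Omega\Bigl(n^{\,d-2+\frac{2(D-3)}{d+D-4}}\Bigr).
  \]
\end{enumerate}
\end{theorem}

For $t\geq 3$, part (i) has the larger exponent when $d\leq D+2$, and part (ii)
when $d\geq D+3$. The exponent in (ii) always exceeds the one in
\eqref{eq:convex}. Indeed, $D\geq 6$ gives $(d-1)(d+1)<d(d+D-4)$, that is,
\[
  \frac{2(d-1)}{d+D-4}<\frac{2d}{d+1}.
\]
So for $t\geq 3$ there is no dimension in which convex position gives the right
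exponent. For $t=2$, part (i) improves \eqref{eq:convex} when $d=4$, the first
dimension in which the order of $f_2(d,n)$ is unknown. The two smallest values of
$t$ read as follows.

\begin{corollary}\label{cor:main}
The grid $[n]^4$ contains $(1-o(1))n^{8/3}$ points with no three on a line.
For every $d\geq 4$, the grid $[n]^d$ contains $\Omega(n^{d-2+6/(d+2)})$ points
with no four on a line.
\end{corollary}

Here the second statement is Theorem~\ref{thm:main}~(ii) for $d\geq 6$, and for
$d=4,5$ it follows from $f_3(d,n)=\Theta(n^{d-1})$. We stress that our bounds do
not meet the upper bound $tn^{d-1}$ for any $d>D$, and that we obtain no
improvement for $t=2$ and $d\geq 5$. For sufficiently elongated boxes, on the
other hand, our construction has the optimal order; see
Corollary~\ref{cor:box}.

We owe to \cite{FT2024} the idea of adding up norm forms of different degrees in
disjoint sets of variables. Part (i) follows by composing such a sum with a
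linear map which folds the grid into a larger grid of smaller dimension.
For part (ii), we replace the norm form of degree two, which can only handle two
variables, by a positive definite form in arbitrarily many variables. Modulo $p$
this form has many zeros, but we evaluate it only on vectors where its integer
value lies strictly between $0$ and $p$. This use of positivity goes back to
Behrend \cite{Behrend1946}. Keeping integers so small that a congruence becomes
an equality is also the basis of recent constructions in planes of prime order by
Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ2026} and by Pohoata
\cite{Pohoata2026}.

In Section~\ref{sec:upper} we record the upper bounds with which our results
should be compared. Theorem~\ref{thm:main} is proved in Section~\ref{sec:cons}.
Section~\ref{sec:small} lists the exponents in small dimensions, and
Section~\ref{sec:remarks} contains some open questions.

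\section{Upper bounds}\label{sec:upper}

This section contains one general bound and two bounds on particular methods.
All three are standard or follow at once from standard theorems.

\begin{proposition}\label{prop:trivial}
Let $B=[n]^{d-1}\times[L]$. A $t$-evasive subset of $B$ has at most $tn^{d-1}$
points, and a partition of $B$ into $t$-evasive sets has at least $L/t$ parts.
\end{proposition}
\begin{proof}
The box $B$ is covered by $n^{d-1}$ lines parallel to the last axis, each of
which contains $L$ points of $B$.
\end{proof}

A finite set is in \emph{convex position} if each of its points is a vertex of
its convex hull. Andrews \cite{Andrews1963} proved that a $d$-dimensional lattice
polytope of volume $V$ has $O(V^{(d-1)/(d+1)})$ vertices.

\begin{proposition}\label{prop:andrews}
A subset of $[n]^d$ in convex position has $O(n^{d-2+2/(d+1)})$ points.
\end{proposition}
\begin{proof}
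The exponent equals $d(d-1)/(d+1)$. If the set spans $\R^d$ affinely, apply
Andrews' theorem with $V\leq n^d$. Otherwise the set lies in a hyperplane, and
some coordinate projection is injective on this hyperplane. The image is a subset
of $[n]^{d-1}$ in convex position. We conclude by induction on $d$, as the
exponent increases with $d$ and the claim is trivial in dimension one.
\end{proof}

The next statement explains why the polynomial constructions of
\cite{FT2024,PW2007} stop at $d=D$.

\begin{proposition}\label{prop:chevalley}
Let $d>D$, and let $F\in\F_p[X_1,\dots,X_d]$ have degree at most $t$. Then $F$ is
constant on some line through each point of $\F_p^d$.
\end{proposition}
\begin{proof}
Fix $u\in\F_p^d$ and write $F(u+\tau v)=F(u)+\sum_{j=1}^t F_j(v)\tau^j$, where
$F_j$ is zero or a form of degree $j$. The degrees add up to at most $D<d$. By
the Chevalley--Warning theorem \cite[Chapter~6]{LN1997}, the forms $F_j$ have a
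common zero $v\neq 0$.
\end{proof}

Thus such lines cannot be avoided when $d>D$. We will take $p$ larger than $n$
and arrange that none of them has the direction of a difference of two grid
points.

\section{Constructions}\label{sec:cons}

We write $\norm{v}$ for the maximum norm and $|v|$ for the Euclidean norm.
Integer vectors are reduced modulo $p$ whenever they are substituted into a
polynomial over $\F_p$. Both constructions are verified with the following
criterion.

\begin{lemma}\label{le:criterion}
Let $p$ be a prime, let $B=[n_1]\times\dots\times[n_d]$ with all $n_i\leq p$, and
let $F\in\F_p[X_1,\dots,X_d]$ have degree at most $t$. Suppose that
$F(u+\tau v)\in\F_p[\tau]$ is a non-constant polynomial for all $u\in B$ and all
nonzero $v\in B-B$. Then the level sets of $F$ partition $B$ into at most $p$
sets, each of which is $t$-evasive.
\end{lemma}
\begin{proof}
Let $\ell$ be a line containing at least two points of $B$. As $B$ is the set of
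lattice points of a convex body,
\[
  \ell\cap B=\{u,\,u+v,\,\dots,\,u+(l-1)v\}
\]
for some $u\in B$, some nonzero $v\in B-B$ and some $l\geq 2$. Since $v$ has a
nonzero coordinate, $l\leq\max_i n_i\leq p$. Hence $0,1,\dots,l-1$ are distinct
modulo $p$. A non-constant polynomial of degree at most $t$ takes each value at
most $t$ times on $\F_p$, so each level set contains at most $t$ points of
$\ell\cap B$.
\end{proof}

For each $j\geq 1$, choose a basis $\theta_1,\dots,\theta_j$ of $\F_{p^j}$ over
$\F_p$ and put
\[
  N_j(y_1,\dots,y_j)=\prod_{i=0}^{j-1}
  \bigl(y_1\theta_1^{p^i}+\dots+y_j\theta_j^{p^i}\bigr).
\]
This is a form of degree $j$ with coefficients in $\F_p$. On $\F_p^j$ it is the
field norm of $y_1\theta_1+\dots+y_j\theta_j$, so its only zero there is $0$.
Consequently, for $a,b\in\F_p^j$,
\begin{equation}\label{eq:normdegree}
  N_j(a+\tau b)\ \text{ is constant if $b=0$, and has degree exactly $j$ in
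  $\tau$ if $b\neq 0$.}
\end{equation}

\subsection{Folding the grid}

The following lemma provides linear maps with small entries and without short
vectors in their kernels.

\begin{lemma}\label{le:fold}
Fix integers $e\geq s\geq 1$. For every real $\lambda\geq 1$ there are a linear
map $A\colon\Z^e\rightarrow\Z^s$ and a number $h\geq 1$ such that
\begin{enumerate}[label=(\alph*)]
  \item $Av\neq 0$ whenever $0<\norm{v}<\lambda$;
  \item $\norm{Av}\leq h\norm{v}$ for all $v\in\Z^e$;
  \item $h=(1+o(1))\lambda^{e/s-1}$ as $\lambda\rightarrow\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $e$. If $e=s$, take the identity and $h=1$. Let $e>s$, put
$m=\lceil\lambda^{1/(e-1)}\rceil$, and define $\phi\colon\Z^e\rightarrow\Z^{e-1}$
by
\[
  \phi(v)=(v_2-mv_1,\ v_3-mv_2,\ \dots,\ v_e-mv_{e-1}).
\]
Then $\norm{\phi(v)}\leq(m+1)\norm{v}$. The kernel of $\phi$ is generated by
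$(1,m,\dots,m^{e-1})$, which has maximum norm $m^{e-1}\geq\lambda$. Therefore
$0<\norm{v}<\lambda$ implies $0<\norm{\phi(v)}<\lambda'$, where
\[
  \lambda'=(m+1)\lambda=(1+o(1))\lambda^{e/(e-1)}.
\]
Let $A'$ and $h'$ be given by the induction hypothesis for $e-1$, $s$ and
$\lambda'$. Then $A=A'\circ\phi$ and $h=(m+1)h'$ satisfy (a) and (b). Finally,
$h=(1+o(1))\lambda^{\gamma}$ with
\[
  \gamma=\frac{1}{e-1}+\frac{e}{e-1}\Bigl(\frac{e-1}{s}-1\Bigr)
        =\frac{e}{s}-1,
\]
which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Apply Lemma~\ref{le:fold} with $e=d$, $s=D$ and $\lambda=n$, and let $p$ be the
smallest prime with $p\geq hn$. Then $p\geq n$, and $p=(1+o(1))n^{d/D}$ by the
prime number theorem. Split the $D$ coordinates of $Ax$ into blocks
$A_1x,\dots,A_tx$ of lengths $1,\dots,t$, and define
\[
  F(x)=\sum_{j=1}^{t}N_j(A_jx).
\]
Let $u\in[n]^d$ and $0<\norm{v}<n$. By (a) and (b) we have $0<\norm{Av}<p$, so
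$Av\not\equiv 0\pmod p$. Let $j$ be the largest index with
$A_jv\not\equiv 0\pmod p$. By \eqref{eq:normdegree}, the $j$-th summand of
$F(u+\tau v)$ has degree $j$, the later summands are constant, and the earlier
ones have degree less than $j$. Hence $F(u+\tau v)$ has degree $j\geq 1$, and
Lemma~\ref{le:criterion} gives $\chi_t(d,n)\leq p$.
\end{proof}

\begin{example}
Let $t=2$ and $d=4$. Put $m=\lceil n^{1/3}\rceil$, and let $p$ be the smallest
prime with $p\equiv 3\pmod 4$ and $p\geq(m+1)n$. We may take
$N_2(y_1,y_2)=y_1^2+y_2^2$. For every $c$, the points $x\in[n]^4$ with
\[
  (x_2-mx_1)^2+(x_3-mx_2)^2+(x_4-mx_3)\equiv c\pmod p
\]
contain no collinear triple, and for some $c$ there are at least
$n^4/p=(1-o(1))n^{8/3}$ of them.
\end{example}

\subsection{Norm forms and a positive definite form}

So far $A$ was injective on the whole grid. We now use a map with smaller entries
and allow its kernel to contain differences of grid points. Such differences have
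small coordinates with respect to a reduced basis of the kernel, and this lets us
detect them with one quadratic form.

We use Hermite's inequality \cite[Section~2.2]{Martinet2003}: every lattice
$\Lambda$ of rank $k$ in a Euclidean space has a basis $b_1,\dots,b_k$ with
\begin{equation}\label{eq:hermite}
  |b_1|\cdots|b_k|\leq(4/3)^{k(k-1)/4}\det\Lambda,
\end{equation}
where $\det\Lambda$ is the $k$-dimensional volume of a fundamental
parallelepiped.

\begin{lemma}\label{le:form}
Let $A\colon\Z^e\rightarrow\Z^s$ be a linear map such that $Av\neq 0$ whenever
$0<\norm{v}<\lambda$. Then there is a quadratic form $Q\in\Z[X_1,\dots,X_e]$
such that
\[
  0<Q(v)\leq C_e\,\frac{\norm{v}^2}{\lambda^2}
  \qquad\text{for all nonzero } v\in\ker A,
\]
where $C_e=e^2(4/3)^{e(e-1)/2}$.
\end{lemma}
\begin{proof}
Let $\Lambda=\ker A$ have rank $k\leq e$. If $k=0$, take $Q=0$. Otherwise choose
a basis $b_1,\dots,b_k$ of $\Lambda$ satisfying \eqref{eq:hermite}. By
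assumption, $|b_i|\geq\lambda$ for all $i$.

The quotient $\Z^e/\Lambda$ embeds in $\Z^s$, so it is free and $\Lambda$ is a
direct summand of $\Z^e$. Hence the coordinate functions of our basis extend to
linear forms $L_1,\dots,L_k\colon\Z^e\rightarrow\Z$. Put
\[
  Q=L_1^2+\dots+L_k^2.
\]
Let $v=\sum_i c_ib_i\in\Lambda$ be nonzero. Then $Q(v)=\sum_i c_i^2>0$. If we
replace $b_i$ by $v$ in the basis, the resulting vectors span a parallelepiped of
volume $|c_i|\det\Lambda$. This volume is at most the product of the lengths of
the vectors, so \eqref{eq:hermite} gives
\[
  |c_i|\leq\frac{|v|\prod_{j\neq i}|b_j|}{\det\Lambda}
       \leq(4/3)^{k(k-1)/4}\,\frac{|v|}{|b_i|}
       \leq(4/3)^{e(e-1)/4}\,\frac{\sqrt{e}\,\norm{v}}{\lambda}.
\]
Squaring and summing over $i$ finishes the proof.
\end{proof}

In the next theorem the last side of the box may differ from the others.

\begin{theorem}\label{thm:box}
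Let $t\geq 3$, put $s=D-3=3+4+\dots+t$, and fix $e\geq s$. For all $n,L\geq 1$,
the box $B=[n]^e\times[L]$ can be partitioned into
\[
  O\bigl(\max\{L,\ n^{2e/(e+s)}\}\bigr)
\]
sets, each of which is $t$-evasive.
\end{theorem}
\begin{proof}
We first choose the polynomial, and then check the hypothesis of
Lemma~\ref{le:criterion}.

\medskip
\noindent\emph{Choice of the parameters.}
Put $\lambda=n^{s/(e+s)}$. Let $A\colon\Z^e\rightarrow\Z^s$ and $h$ be given by
Lemma~\ref{le:fold}, and let $Q$ be the form that Lemma~\ref{le:form} attaches to
$A$. The value of $\lambda$ balances the two quantities
\[
  hn=O\bigl(n^{(e-s)/(e+s)}\cdot n\bigr)=O\bigl(n^{2e/(e+s)}\bigr)
  \qquad\text{and}\qquad
  C_e\,\frac{n^2}{\lambda^2}=C_e\,n^{2e/(e+s)}.
\]
By Bertrand's postulate there is a prime $p$ with
\begin{equation}\label{eq:p}
  p>\max\Bigl\{L,\ hn,\ C_e\,\frac{n^2}{\lambda^2}\Bigr\}
  \qquad\text{and}\qquad
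  p=O\bigl(\max\{L,\ n^{2e/(e+s)}\}\bigr).
\end{equation}
As $h\geq 1$, every side of $B$ has fewer than $p$ points.

Split the $s$ coordinates of $Ax$ into blocks $A_3x,\dots,A_tx$ of lengths
$3,\dots,t$. For $x=(x_1,\dots,x_e)$ and one more variable $z$, define a
polynomial of degree at most $t$ over $\F_p$ by
\begin{equation}\label{eq:F}
  F(x,z)=\sum_{j=3}^{t}N_j(A_jx)+Q(x)+z.
\end{equation}
Let $(x,z)\in B$ and let $(v,w)\in B-B$ be nonzero, so that $\norm{v}<n$ and
$|w|<L$. We have to show that
\[
  g(\tau)=F(x+\tau v,\ z+\tau w)\in\F_p[\tau]
\]
is not constant. There are three cases.

\medskip
\noindent\emph{Case I: $Av\neq 0$.}
By \eqref{eq:p} we have $\norm{Av}<hn<p$, so $Av\not\equiv 0\pmod p$. Let
$j\geq 3$ be the largest index with $A_jv\not\equiv 0\pmod p$. By
\eqref{eq:normdegree}, the term of \eqref{eq:F} containing $N_j$ contributes a
polynomial of degree $j$ to $g$. The norm forms of larger degree contribute
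constants. All remaining terms, including $Q$ and $z$, contribute polynomials of
degree less than $j$. Thus $\deg g=j$.

\medskip
\noindent\emph{Case II: $Av=0$ and $v\neq 0$.}
Now all the norm forms contribute constants, and the coefficient of $\tau^2$ in
$g$ is the residue of the integer $Q(v)$. By Lemma~\ref{le:form} and
\eqref{eq:p},
\[
  0<Q(v)\leq C_e\,\frac{n^2}{\lambda^2}<p.
\]
This residue is therefore nonzero, and $\deg g=2$.

\medskip
\noindent\emph{Case III: $v=0$.}
Here $g(\tau)=F(x,z)+w\tau$ with $0<|w|<L<p$, so $\deg g=1$.

\medskip
By Lemma~\ref{le:criterion}, the level sets of $F$ partition $B$ into at most
$p$ sets, each of which is $t$-evasive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Apply Theorem~\ref{thm:box} with $e=d-1$ and $L=n$. Since $e\geq D-1>s$, we have
\[
  1<\frac{2e}{e+s}=\frac{2(d-1)}{d+D-4}.
\]
This gives the bound on $\chi_t(d,n)$. The largest part has at least
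$n^d/\chi_t(d,n)$ points, and
\[
  d-\frac{2(d-1)}{d+D-4}=d-2+\frac{2(D-3)}{d+D-4}. \qedhere
\]
\end{proof}

Together with Proposition~\ref{prop:trivial}, Theorem~\ref{thm:box} determines
the order of magnitude for elongated boxes.

\begin{corollary}\label{cor:box}
Let $t\geq 3$, $d\geq D$ and $L\geq n^{2(d-1)/(d+D-4)}$. Then the largest
$t$-evasive subset of $[n]^{d-1}\times[L]$ has $\Theta(n^{d-1})$ points, and the
least number of $t$-evasive sets that partition this box is $\Theta(L)$.
\end{corollary}

\begin{remark}
The assumption $t\geq 3$ is used in Case~I, where a norm form has to dominate
$Q$. For $t=2$ no norm form of larger degree is available. The argument then
reduces to a level set of $x_1^2+\dots+x_{d-1}^2+z$ modulo a prime of order
$n^2$, and it only gives the exponent $d-2$.
\end{remark}

\section{Small dimensions}\label{sec:small}

The table lists exponents $a$ for which $f_t(d,n)=\Omega(n^a)$, truncated to two
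decimals. The first row is the exponent in \eqref{eq:convex}, which by
Proposition~\ref{prop:andrews} is optimal for sets in convex position.

\begin{center}
\small
\begin{tabular}{c|cccccccccc}
$d$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12\\ \hline
convex & 1.50 & 2.40 & 3.33 & 4.28 & 5.25 & 6.22 & 7.20 & 8.18 & 9.16 & 10.15\\
\hline
$t=2$ & $2^*$ & \textbf{2.66} & 3.33 & 4.28 & 5.25 & 6.22 & 7.20 & 8.18 & 9.16
      & 10.15\\
$t=3$ & $2^*$ & $3^*$ & $4^*$ & $5^*$ & \textbf{5.83} & \textbf{6.66}
      & \textbf{7.54} & \textbf{8.50} & \textbf{9.46} & \textbf{10.42}\\
$t=4$ & $2^*$ & $3^*$ & $4^*$ & $5^*$ & $6^*$ & $7^*$ & $8^*$ & $9^*$
      & \textbf{9.90} & \textbf{10.80}
\end{tabular}
\end{center}

Starred entries have $d\leq D$. They come from \cite{FT2024,PW2007} and match the
upper bound $d-1$. Bold entries come from Theorem~\ref{thm:main}: those with
$t=3$ and $d\geq 9$ from part (ii), and the others from part (i). For $t=2$ and
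$d=5$, part (i) and \eqref{eq:convex} both give the exponent $10/3$.

\section{Concluding remarks}\label{sec:remarks}

The exponent of $f_2(4,n)$ now lies between $8/3$ and $3$, and we do not know
which end is closer to the truth. By Proposition~\ref{prop:chevalley}, the
exponent $3$ cannot be reached by a quadratic polynomial that is non-constant on
all lines of $\F_p^4$. It is also open whether $f_2(d,n)=o(n^{d-1})$ for some $d$.

For $t=2$ and $d\geq 5$, we have not been able to decide whether sets in convex
position are optimal up to a factor $n^{o(1)}$. The case $d=5$ is the natural
one to try next, as two quite different constructions give the same exponent
there.

For $t=3$, the amount by which our exponent exceeds $d-2$ is $6/(d+2)$, about
three times that of convex position, but it still tends to $0$. Is there an
absolute constant $c>0$ such that $f_3(d,n)=\Omega(n^{d-2+c})$ for all $d$?

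\end{document}
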